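\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Polylogarithmic Sandwiching Degree for Noisy Threshold Functions in the Gaussian Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\var}{\mathrm{Var}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\section{Introduction}

A degree-$d$ \emph{polynomial threshold function} (PTF) is a function $f(x)=\sgn(p(x))$, where $p$ is a real polynomial on $\R^n$ of degree at most $d$. How accurately do the low moments of a random input determine the expectation of $f$? This question underlies the construction of pseudorandom generators for PTFs. It also arises in statistics, where the failure of low degree polynomials to detect a signal is taken as evidence that other tests fail too.

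Let $X$ be a standard Gaussian vector. Call a function $u:\R^n\rightarrow\R$ \emph{$(K,\epsilon)$-sandwiched} if there are polynomials $g_-,g_+$ of degree at most $K$ with
$$
g_-(y)\leq u(y)\leq g_+(y)\ \textrm{ for every } y\in\R^n,\qquad \E[(g_+(X)-g_-(X))^2]\leq\epsilon^2.
$$
Since the inequalities hold everywhere, they can be applied to any input distribution, however singular. For a PTF itself, $K$ must grow polynomially in $1/\epsilon$. In this paper we consider the noisy version
$$
T_\delta f(y):=\E\left[f\left(\delta y+\sqrt{1-\delta^2}X\right)\right].
$$
We show that $K$ can be taken polynomial in $d$ and $\log(1/\epsilon)$, and independent of $n$, once $\delta\leq1/K$. The error is then small enough to be summed over exponentially many PTFs. As a result, low degree lower bounds for detecting a signal in Gaussian noise extend to two layer networks of exponential size, and to searches through exponentially many polynomial tests.

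\subsection{Previous Work}

Without noise, the problem was studied by Diakonikolas, Kane and Nelson \cite{DKN} for $d\leq2$ and by Kane \cite{kIndep} for general $d$. Diakonikolas and Kane \cite{DK} recently proved that $\tilde O(d^2/\epsilon^2)$ matching moments determine the expectation of a PTF to within $\epsilon$. They also record that $\Omega(d^2/\epsilon^2)$ are necessary.

Noise enters through the analysis of generators, which rests on bounds for
\begin{equation}\label{replaceEqn}
\left|\E\left[f\left(\delta Y+\sqrt{1-\delta^2}X\right)\right]-\E[f(X)]\right|
\end{equation}
when $Y$ is a weakly pseudorandom vector independent of $X$. Kane \cite{subpoly} proved that \eqref{replaceEqn} is smaller than any fixed power of $\delta$ when $d$ is fixed and $Y$ matches enough moments. In \cite{deg2}, the starting point for this work, he obtained an exponentially small bound for $d=2$, with $Y$ drawn from a generator for read once branching programs. O'Donnell, Servedio, Tan and Kane \cite{OSTK} and Kelley and Meka \cite{KM} achieved polynomial dependence on $d$, but with polynomially small error. Table \ref{replaceTable} lists the bounds closest to ours. On the Boolean cube, the effect of combining limited independence with noise has been studied for product tests and branching programs \cite{HLV,FK}.

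\begin{table}[h]
\centering
\caption{Bounds on \eqref{replaceEqn}}\label{replaceTable}
\begin{tabular}{|l|c|l|l|}
\hline
Paper & $d$ & Assumption on $Y$ & Error\\
\hline
Kane \cite{subpoly} & any & matches $O_{d,k}(1)$ moments & $O_{d,k}(\delta^k)$\\
Kane \cite{deg2} & 2 & fools branching programs & $\exp(-\Omega(\delta^{-2/3}))$\\
Diakonikolas, Kane \cite{DK} & any & matches $K$ moments & $\tilde O(d/\sqrt K)$\\
This paper & any & matches $1/\delta$ moments & $O(\exp(-\Omega(\delta^{-c}/d)))$\\
\hline
\end{tabular}
\end{table}

The proofs in \cite{subpoly,deg2} express $p$, locally, through polynomials that are nearly linear. As explained in \cite{deg2}, the number of pieces is the obstacle when $d>2$. We do not decompose $p$. Instead we regard the $r$-th derivative tensor of $e^{ip}$, divided by $e^{ip}$, as a single vector of polynomials. We show that for any such vector there is a matrix of low degree polynomials, of bounded Frobenius norm, that fixes it up to an exponentially small error. This matrix lets us integrate by parts $r$ times without dividing by a gradient that might vanish. Our main result is the following.

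\begin{thm}\label{mainThm}
There is an absolute constant $C$ with the following property. Let $d\geq1$ and $0<\epsilon\leq1/2$, let $K\geq(2d\log(1/\epsilon))^C$ be an integer, and let $0<\delta\leq1/K$. Then for every degree-$d$ PTF $f$ in any number of variables, $T_\delta f$ is $(K,\epsilon)$-sandwiched.
\end{thm}

In particular, \eqref{replaceEqn} is at most $\epsilon$ whenever $Y$ matches the Gaussian moments up to degree $K$, because both expectations lie between $\E[g_-(X)]$ and $\E[g_+(X)]$. This is the last row of Table \ref{replaceTable}. Our applications concern distributions that we are not free to design, and that do not match moments.

Let $S$ be a bounded random signal in $\R^n$, independent of $X$, and suppose that we wish to distinguish $X+S$ from $X$. The \emph{degree-$K$ likelihood ratio} $L_S$ is the unique polynomial of degree at most $K$ with $\E[g(X+S)]=\E[L_S(X)g(X)]$ for all polynomials $g$ of degree at most $K$. Its $L^2$ norm, which we call $\Lambda_K(S)$, satisfies
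\begin{equation}\label{normEqn}
\Lambda_K(S)^2=\sum_{j=0}^K\frac{\E[(S\cdot S')^j]}{j!},
\end{equation}
where $S'$ is an independent copy of $S$. A bound $\Lambda_K(S)=O(1)$ is the standard evidence that detection is hard \cite{Hopkins,KWB}, but on its face it concerns only polynomials. Consequences for other tests are known for a single PTF in non-Gaussian component analysis \cite{DKLP,DK}, and for certain symmetric statistics \cite{HKKLMT}. Bounds with error polynomial in $1/K$ give nothing when they are summed over more than $\mathrm{poly}(K)$ tests.

A \emph{network of degree $d$} is a finite sum $h(x)=\sum_i\phi_i(p_i(x))$, where the $p_i$ are polynomials of degree at most $d$ and the $\phi_i:\R\rightarrow\R$ have bounded variation. Its \emph{weight} is the sum over $i$ of $\sup|\phi_i|$ and the total variation of $\phi_i$. The coefficients of the $p_i$ are unrestricted.

\begin{thm}\label{networkThm}
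Let $d,\epsilon,K$ be as in Theorem \ref{mainThm} and let $\Lambda=\Lambda_K(KS)$. Every network $h$ of degree $d$ and weight $W$ satisfies
$$
\left|\E[h(X+S)]-\E[L_S(X)h(X)]\right|\leq\epsilon\Lambda W.
$$
Consequently,
$$
\left|\E[h(X+S)]-\E[h(X)]\right|\leq\frac{\Lambda}{K}\sqrt{\var(h(X))}+\epsilon\Lambda W.
$$
\end{thm}

Thus the truncated likelihood ratio acts as the true one against all such networks. Another natural kind of test runs through a long list of candidates and accepts if any of them passes a check. Its false alarm rate is usually controlled by a union bound. We show that its power is then little more than that union bound.

\begin{thm}\label{scanThm}
Let $d,\epsilon,C$ be as in Theorem \ref{mainThm}, let $K\geq(2d\log(1/\epsilon))^{3C}$ be an integer, and let $\Lambda=\Lambda_K(KS)$. For any polynomials $p_1,\ldots,p_W$ of degree at most $d$,
$$
\pr\left(p_i(X+S)\geq0\textrm{ for some }i\right)\leq\sum_{i=1}^W\pr(p_i(X)\geq0)+\frac{2\Lambda^2}{\sqrt K}+3\epsilon\Lambda W.
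$$
\end{thm}

For tensor principal component analysis at any fixed power of $n$ below the conjectured algorithmic threshold, these theorems apply with degree $n^{\Omega(1)}$ and size $2^{n^{\Omega(1)}}$ (Corollary \ref{tensorCor}).

These results have three limitations. The noise in Theorem \ref{mainThm} is heavy, and we do not know whether $\delta$ can be a constant. This is why the hypothesis above concerns the amplified signal $KS$. The exponents are large: our proof gives $K=O(d^{26}\log^{16}(d/\epsilon))$. Finally, the argument uses derivatives, and it says nothing about the Boolean cube.

Section 2 collects notation and standard facts. Section 3 constructs the matrix described above. Section 4 uses it to sandwich the noisy version of $e^{ip}$, and Section 5 deduces Theorem \ref{mainThm}. Section 6 proves the lower bounds for detection.

\section{Background Information}

\subsection{Conventions}

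The letters $X,X_i,X_i'$ denote independent standard Gaussian vectors. Logarithms are to base $2$, $\sgn(0)=1$, and implied constants are absolute. Polynomials may take values in a finite dimensional real or complex Hilbert space. We write $\|\cdot\|$ for the norm on that space, which for matrices and tensors is the Frobenius norm, and we put
$$
|g|_q:=\E[\|g(X)\|^q]^{1/q}.
$$
The tensor of ordered $r$-th partial derivatives of $g$ is $\nabla^rg$. We identify $r$-tensors with vectors in $\C^{n^r}$, and $\langle a,b\rangle=\sum_Ia_Ib_I$ is the bilinear pairing.

\subsection{Distribution of Values of Polynomials}

We use the following two inequalities.

\begin{lem}[Carbery and Wright \cite{CW}]\label{CWLem}
If $p$ is a nonzero real polynomial of degree at most $d$ and $\eta>0$, then $\pr(|p(X)|\leq\eta|p|_2)=O(d\eta^{1/d})$.
\end{lem}

\begin{lem}[Hypercontractivity \cite{Nelson,OD}]\label{hyperLem}
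For a real function $g$ and $0\leq\rho\leq1$, we have $|T_\rho g|_2\leq|g|_{1+\rho^2}$. For a polynomial $g$ of degree at most $k$ and $q\geq2$, we have $|g|_q\leq(q-1)^{k/2}|g|_2$.
\end{lem}

The second statement extends from real polynomials to vector valued ones, with the same constant, by applying the triangle inequality in $L^{q/2}$ to the sum of the squares of the real coordinates.

\subsection{Hermite Polynomials}

The symmetric Hermite tensors $H_j(x)$ are defined by
$$
\exp(\lambda\cdot x-\lambda\cdot\lambda/2)=\sum_{j\geq0}\frac{\langle H_j(x),\lambda^{\otimes j}\rangle}{j!}.
$$
Every $g\in L^2$ is an orthogonal sum of components $g^{=j}$, where each coordinate of $g^{=j}$ has the form $\langle H_j,A\rangle$. We need the following standard facts \cite{OD,Nualart}.
\begin{itemize}
\item $|\langle H_j,A\rangle|_2^2\leq j!\|A\|^2$, with equality when $A$ is symmetric.
\item $T_\rho g=\sum_j\rho^jg^{=j}$ and $T_\rho T_{\rho'}=T_{\rho\rho'}$. If $g=g^{=j}$ and $x,x'$ are $\rho$-correlated standard Gaussian vectors, then the expected Hermitian inner product of $g(x)$ and $g(x')$ is $\rho^j|g|_2^2$.
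\item If $g$ is a polynomial of degree at most $k$, then $|\nabla^rg|_2\leq k^{r/2}|g|_2$.
\item The adjoint of $\partial_i$ with respect to Gaussian measure is $\partial_i^*=x_i-\partial_i$.
\end{itemize}
The generating function also gives $\E[H_j(X+S)]=\E[S^{\otimes j}]$, so that
\begin{equation}\label{LEqn}
L_S=\sum_{j=0}^K\frac{\langle H_j,\E[S^{\otimes j}]\rangle}{j!}.
\end{equation}
This implies \eqref{normEqn}, and shows that $L_S=T_{1/K}L_{KS}$.

\section{Approximate Projections onto a Polynomial Vector}

Let $B(x)$ be a vector of polynomials. The projection $BB^*/\|B\|^2$ fixes $B$ and has Frobenius norm $1$, but it can be very irregular where $B$ is small. The next Proposition provides a polynomial substitute. Its bounds do not depend on the number of variables or on the length of the vector.

\begin{prop}\label{projProp}
Let $D\geq1$ and $m\geq32D$ be integers, and let $B:\R^n\rightarrow\C^N$ be a polynomial of degree at most $D$. There is an $N\times N$ matrix $M$ of polynomials of degree at most $2^{10}m^6D^4$ such that
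$$
|M|_2^2\leq e\qquad\textrm{and}\qquad|B-MB|_2\leq2^{-m}|B|_2.
$$
\end{prop}

We first solve the problem exactly on an $m$-dimensional torus by counting dimensions. We then average the solutions over random tori in $\R^n$. Averaging preserves the linear equation $MB=B$, and it makes the Hermite expansion of $M$ decay quickly. The count is of the kind familiar from Siegel's lemma and from Smolensky's argument \cite{Smolensky}. The smoothing effect of averaging over random slices is familiar from the Radon transform (see for example \cite{KR}).

Integrals over the torus $(\R/2\pi\Z)^m$ are taken with respect to the uniform probability measure, and $e_\alpha(\theta)=e^{i\alpha\cdot\theta}$.

\begin{lem}\label{torusLem}
Let $b$ be a $\C^N$-valued trigonometric polynomial in $m$ variables with frequencies in $[-D,D]^m$, and let $w=2mD$. There is a matrix valued trigonometric polynomial $M_b$ with frequencies in $(-w,w)^m$ such that $M_b(\theta)b(\theta)=b(\theta)$ for all $\theta$ and $\int\|M_b\|^2\leq e$. It depends measurably on $b$.
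\end{lem}
\begin{proof}
Let $\Gamma=\{0,\ldots,w-1\}^m$, and let $V$ be the Hilbert space of $\C^N$-valued trigonometric polynomials with frequencies in $\Gamma$. For $u\in V$, the scalar function $b(\theta)^*u(\theta)$ has frequencies in $[-D,w-1+D]^m$. Hence the linear map $u\mapsto b^*u$ has rank at most
$$
(w+2D)^m=(1+1/m)^m|\Gamma|\leq e|\Gamma|.
$$
Let $\Pi$ be the orthogonal projection of $V$ onto the orthogonal complement of the kernel of this map. Then $\Pi$ is a Borel function of the coefficients of $b$, its rank is at most $e|\Gamma|$, and $b^*\Pi u=b^*u$ for all $u\in V$.

For $\alpha\in\Gamma$, let $\Pi_\alpha(\theta)$ be the matrix that sends $z\in\C^N$ to the value of $\Pi(e_\alpha z)$ at $\theta$. Then $b^*\Pi_\alpha=e_\alpha b^*$, or equivalently $e_\alpha\Pi_\alpha^*b=b$. Put
$$
M_b:=\frac1{|\Gamma|}\sum_{\alpha\in\Gamma}e_\alpha\Pi_\alpha^*.
$$
This matrix fixes $b$, and its frequencies lie in $\Gamma-\Gamma$. As $z$ runs over the standard basis of $\C^N$, the functions $e_\alpha z$ form an orthonormal basis of $V$. Therefore, by convexity,
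$$
\int\|M_b\|^2\leq\frac1{|\Gamma|}\sum_{\alpha\in\Gamma}\int\|\Pi_\alpha\|^2=\frac{\mathrm{rank}(\Pi)}{|\Gamma|}\leq e.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{projProp}]
Consider the random torus
$$
x(\theta):=\frac1{\sqrt m}\sum_{i=1}^m\left(X_i\cos\theta_i+X_i'\sin\theta_i\right).
$$
Each $x(\theta)$ is a standard Gaussian vector. The correlation of $x(\theta)$ and $x(\theta')$ is $\rho(\theta-\theta')$, where $\rho(\theta)=\frac1m\sum_i\cos\theta_i$. The random function $b(\theta):=B(x(\theta))$ has frequencies in $[-D,D]^m$, so Lemma \ref{torusLem} applies to it. Let $\theta$ be uniform and independent of the torus, and define
$$
\overline M(x):=\E\left[M_b(\theta)\mid x(\theta)=x\right].
$$
Then $|\overline M|_2^2\leq e$, and $\overline M(x)B(x)=B(x)$ for almost every $x$.

We next bound $g:=\overline M^{=j}$ for $j\geq1$. Let $\hat G(\alpha)$ be the Fourier coefficients of the random function $G(\theta):=g(x(\theta))$. For each $\alpha\in\Z^m$,
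$$
\E\left[\|\hat G(\alpha)\|^2\right]=|g|_2^2\int\rho(\theta)^je_\alpha(\theta)\,d\theta\leq|g|_2^2\int|\rho(\theta)|^j\,d\theta.
$$
Now $\rho(\theta)^2\leq\frac1m\sum_i\cos^2\theta_i\leq\exp(-\frac1m\sum_i\sin^2\theta_i)$, and $|\sin s|\geq2|s|/\pi$ for $|s|\leq\pi/2$. Thus
$$
\int|\rho(\theta)|^j\,d\theta\leq\left(\frac1\pi\int_\R\exp\left(-\frac{2js^2}{\pi^2m}\right)ds\right)^m\leq\left(\frac{2m}j\right)^{m/2}.
$$
By the definition of $\overline M$, we have $|g|_2^2=\E\int\mathrm{tr}(M_b^*G)$. Only the frequencies of $G$ in $(-w,w)^m$ contribute to this integral, and there are at most $(2w)^m$ of them. The Cauchy--Schwarz inequality therefore gives
$$
|g|_2^2\leq\sqrt e\left((2w)^m(2m/j)^{m/2}\right)^{1/2}|g|_2.
$$
Writing $J=8mw^2=32m^3D^2$, we conclude that
\begin{equation}\label{decayEqn}
|\overline M^{=j}|_2\leq\sqrt e\,(J/j)^{m/4}.
\end{equation}

Let $k=J^2=2^{10}m^6D^4$, and note that $k\geq2^{40}$. We take $M:=\sum_{j\leq k}\overline M^{=j}$, so that $|M|_2^2\leq e$. For $j>k$, the right side of \eqref{decayEqn} is at most $\sqrt e\,j^{-m/8}$. H\"older's inequality and Lemma \ref{hyperLem} then give
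\begin{align*}
|\overline M^{=j}B|_2\leq|\overline M^{=j}|_{2+2/j}\,|B|_{2j+2}
&\leq(1+2/j)^{j/2}(2j+1)^{D/2}\,|\overline M^{=j}|_2|B|_2\\
&\leq e^{3/2}j^{D-m/8}|B|_2\leq e^{3/2}j^{-2-m/32}|B|_2,
\end{align*}
where the last step uses $m\geq32D$. Since $B-MB=\sum_{j>k}\overline M^{=j}B$ in $L^1$, it follows that
$$
|B-MB|_2\leq e^{3/2}k^{-1-m/32}|B|_2\leq2^{-m}|B|_2.\qedhere
$$
\end{proof}

\section{The Key Result}

In this Section we prove the analogue of Theorem \ref{mainThm} for a polynomial phase. The coefficients of the phase are allowed to be exponentially large.

\begin{prop}\label{phaseProp}
Let $d,r\geq1$ be integers, let $\kappa=2^{41}d^{10}r^{16}$, and let $0<\delta\leq1/(16\kappa)$. Let $P$ be a real polynomial of degree at most $d$ with $|P|_2\leq2^r$, and let $F=e^{iP}$. There are a complex polynomial $g$ and a real polynomial $Q$, both of degree at most $2\kappa$, such that $|Q|_2\leq8^{1-r}$ and
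$$
|T_\delta F(y)-g(y)|\leq Q(y)\ \textrm{ for every }y\in\R^n.
$$
\end{prop}

We will apply Taylor's theorem to $T_tF(y)$ as a function of $t$. Given $y\in\R^n$ and $|t|<1$, write
$$
c=\sqrt{1-t^2},\qquad x=cX+ty,\qquad v=cy-tX.
$$
If $y$ is itself a standard Gaussian vector independent of $X$, then $x$ and $v$ are independent standard Gaussian vectors.

\begin{lem}\label{derivLem}
Let $F$ be a smooth function such that $F$ and each of its derivatives grow at most polynomially. For every $y$ and $j\geq0$,
$$
\frac{\partial^j}{\partial t^j}T_tF(y)=c^{-j}\,\E_X\left[\langle H_j(v),\nabla^jF(x)\rangle\right].
$$
\end{lem}
\begin{proof}
First let $F(x)=e^{\lambda\cdot x}$ with $\lambda\in\C^n$. Since $(c-st/c)^2-s^2/c^2=1-(t+s)^2$, for small $s$ we have
\begin{align*}
\E_X\left[\exp\left(\lambda\cdot x+\frac sc\,\lambda\cdot v-\frac{s^2}{2c^2}\,\lambda\cdot\lambda\right)\right]
&=\exp\left((t+s)\lambda\cdot y+\frac{1-(t+s)^2}2\,\lambda\cdot\lambda\right)\\
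&=T_{t+s}F(y).
\end{align*}
Comparing the coefficients of $s^j$ proves the formula for this $F$. Fourier inversion extends it to smooth functions of compact support. For general $F$, apply it to $F(x)\chi(x/R)$, where $\chi$ is a smooth cutoff equal to $1$ near the origin, and let $R\rightarrow\infty$. Both sides converge by dominated convergence. On the left, this is seen by letting the derivatives in $t$ fall on the Gaussian kernel of $T_t$.
\end{proof}

The next Lemma is the heart of the proof. In the formula above, $\nabla^rF$ can be as large as $|P|_2^r$. Moving all of the derivatives onto the Gaussian density, as in Malliavin's method \cite{Nualart}, would remove the dependence on $P$, but at the cost of a factor of about $n^{r/2}$. By first inserting the matrix from Proposition \ref{projProp}, we avoid both losses.

\begin{lem}\label{majorLem}
Let $F$, $r$ and $\kappa$ be as in Proposition \ref{phaseProp}. For each $t\in[0,1/2]$ there is a polynomial $q_t$, which is a sum of squares of real polynomials of degree at most $\kappa$ and depends continuously on $t$, such that
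$$
\left|\frac{\partial^r}{\partial t^r}T_tF(y)\right|^2\leq q_t(y)\ \textrm{ for every }y,\qquad\E[q_t(X)]\leq8\,r!\,(4\kappa)^r.
$$
\end{lem}
\begin{proof}
Write $\nabla^rF=FB$. Then $B$ is a tensor valued polynomial of degree at most $D:=dr$. By the chain rule, $B$ is a sum over the at most $r^r$ partitions of $\{1,\ldots,r\}$. The term for a partition is the tensor product of $i\nabla^{|A|}P$ over its blocks $A$. Apply H\"older's inequality with exponents $2r/|A|$, and note that
$$
|\nabla^{|A|}P|_{2r/|A|}\leq(2r)^{d/2}d^{|A|/2}2^r.
$$
This gives
$$
|B|_2\leq r^r(2r)^{dr/2}d^{r/2}2^{r^2}\leq(2r)^{2dr}2^{r^2}\leq2^{3dr^2}.
$$
Apply Proposition \ref{projProp} with $m=32dr^2$. We obtain a matrix $M$ of degree at most $2^{40}d^{10}r^{16}=\kappa/2$ with $|M|_2^2\leq e$ and $|B-MB|_2\leq1$.

Define the following polynomials in $(X,y)$:
$$
U:=M(x)^TH_r(v),\qquad Z:=\langle H_r(v),B(x)-M(x)B(x)\rangle.
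$$
Then
\begin{equation}\label{splitEqn}
\langle H_r(v),\nabla^rF(x)\rangle=\langle U,\nabla^rF(x)\rangle+F(x)Z.
\end{equation}
When $y$ is a standard Gaussian vector, $x$ and $v$ are independent. Each coordinate of $U$ is the pairing of $H_r(v)$ with a column of $M(x)$. Taking the expectation over $v$ first, we get
\begin{equation}\label{UZEqn}
\E_{X,y}[\|U\|^2]\leq r!\,|M|_2^2\leq e\,r!,\qquad\E_{X,y}[|Z|^2]\leq r!.
\end{equation}

Now fix $y$, and let
$$
W:=\sum_{i_1,\ldots,i_r}\partial_{i_1}^*\cdots\partial_{i_r}^*U_{i_1,\ldots,i_r},
$$
where the operators act on the variable $X$. Both $W$ and $Z$ have total degree at most $\kappa/2+2D\leq\kappa$ in $(X,y)$. Since $(\nabla^rF)(x)=c^{-r}\nabla_X^r[F(cX+ty)]$, integration by parts gives
$$
\E_X[\langle U,\nabla^rF(x)\rangle]=c^{-r}\,\E_X[F(x)W].
$$
Integrating by parts against $\overline W$ instead gives
$$
\E_X[|W|^2]=\E_X[\langle U,\nabla_X^r\overline W\rangle]\leq\kappa^{r/2}\,\E_X[\|U\|^2]^{1/2}\,\E_X[|W|^2]^{1/2}.
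$$
Together with \eqref{UZEqn}, this shows that $\E_{X,y}[|W|^2]\leq e\,r!\,\kappa^r$.

By Lemma \ref{derivLem} and \eqref{splitEqn},
$$
\frac{\partial^r}{\partial t^r}T_tF(y)=\E_X\left[F(x)\left(c^{-2r}W+c^{-r}Z\right)\right].
$$
Since $|F|=1$, we may take
$$
q_t(y):=\E_X\left[|c^{-2r}W+c^{-r}Z|^2\right].
$$
Expanding in an orthonormal basis of polynomials in $X$ exhibits $q_t$ as a sum of squares of the required degree. It is continuous in $t$ because $M$ does not depend on $t$. Finally, $c^2\geq1/2$, so the Gaussian mean of $q_t$ is at most $4^rr!(\sqrt e\,\kappa^{r/2}+1)^2\leq8\,r!\,(4\kappa)^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phaseProp}]
Write $\delta=\rho\delta_0$, where $\rho=\kappa^{-1/2}$ and $\delta_0\leq1/(16\sqrt\kappa)$. Let
$$
g_0(y):=\sum_{j<r}\frac{\delta_0^j}{j!}\,\frac{\partial^j}{\partial t^j}T_tF(y)\Big|_{t=0}.
$$
By Lemma \ref{derivLem}, $g_0$ is a polynomial of degree less than $r$. Let $\mu$ be the probability measure on $[0,\delta_0]$ with density proportional to $(\delta_0-t)^{r-1}$. Taylor's theorem, Jensen's inequality and Lemma \ref{majorLem} show that for every $y$,
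$$
|T_{\delta_0}F(y)-g_0(y)|^2\leq q(y):=\left(\frac{\delta_0^r}{r!}\right)^2\int q_t(y)\,d\mu(t).
$$
Moreover, $\E[q(X)]\leq8(4\kappa\delta_0^2)^r\leq8\cdot64^{-r}$.

We use the remaining noise to turn this $L^1$ bound into an $L^2$ bound. Let $g=T_\rho g_0$. By Jensen's inequality, $|T_\delta F-g|^2\leq T_\rho q$ everywhere. An average of sums of squares of degree at most $\kappa$ is again one, so $q=\|\Xi\|^2$ for a vector valued polynomial $\Xi$ of degree at most $\kappa$. Both parts of Lemma \ref{hyperLem} now give
$$
|T_\rho q|_2\leq|q|_{1+\rho^2}=|\Xi|_{2+2\rho^2}^2\leq(1+2\rho^2)^\kappa\,\E[q(X)]\leq8e^2\cdot64^{-r}\leq64^{1-r}.
$$
Let $a=8^{1-r}$ and $Q:=a/2+T_\rho q/(2a)$. Then $Q\geq\sqrt{T_\rho q}$ everywhere, $Q$ has degree at most $2\kappa$, and $|Q|_2\leq a$.
\end{proof}

\section{Cleanup}

It remains to pass from phases to signs. We approximate the sign function by a trigonometric polynomial, and we control the error by anticoncentration. For this we need the restricted polynomial
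$$
p_y(X):=p\left(\delta y+\sqrt{1-\delta^2}X\right)
$$
to have $L^2$ norm of order $1$. The values of $y$ for which this fails must themselves be covered by a small polynomial.

\begin{lem}\label{normLem}
Let $p$ be a real polynomial of degree at most $d$ with $|p|_2=1$, and let $r\geq1$ be an integer with $4rd\delta^2\leq1/25$. There is a nonnegative polynomial $Q_0$ of degree at most $2dr$, with $|Q_0|_2\leq4^{-r}$, such that $1/3\leq|p_y|_2\leq2$ whenever $Q_0(y)\leq1$.
\end{lem}
\begin{proof}
Regard $y\mapsto p_y$ as a polynomial in $y$ whose values are polynomials in $X$, with the $L^2$ norm. Let $\overline p$ be its Gaussian mean, and let $\Delta(y):=|p_y-\overline p|_2^2$. The generating function for the $H_j$ shows that the Hermite component of $y\mapsto p_y$ of degree $i$ has squared norm
$$
\sum_{j\leq d}\binom ji\delta^{2i}(1-\delta^2)^{j-i}|p^{=j}|_2^2\leq(d\delta^2)^i.
$$
Applying Lemma \ref{hyperLem} to each component, we get
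$$
|\sqrt\Delta|_{4r}\leq\sum_{i\geq1}(4rd\delta^2)^{i/2}\leq\frac14.
$$
Let $Q_0:=(4\Delta)^r$. Then $|Q_0|_2=(2|\sqrt\Delta|_{4r})^{2r}\leq4^{-r}$. Also $|\overline p|_2^2=1-\E[\Delta(X)]$ lies in $[15/16,1]$. If $Q_0(y)\leq1$, then $|p_y-\overline p|_2\leq1/2$, and the claim follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Let $f=\sgn(p)$. We may assume that $p$ is not constant and that $|p|_2=1$. Let $\eta$ be a sufficiently small constant multiple of $\epsilon$, and set
$$
R=1/\eta,\qquad\tau=(\eta/d)^d,\qquad N=\left\lceil\frac R{\tau\eta}\right\rceil,\qquad r=\lceil\log N\rceil=O(d\log(d/\epsilon)).
$$
Let $\kappa=2^{41}d^{10}r^{16}$. If $C$ is large enough, then $K\geq16\kappa$. Hence $\delta$ satisfies the hypotheses of Proposition \ref{phaseProp} and Lemma \ref{normLem}.

Consider the function of period $4R$ that agrees with $\sgn$ on $(-2R,2R)$, and let
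$$
\psi(u)=\sum_{|j|\leq N}a_je^{i\pi ju/(2R)}
$$
be its $N$-th Fej\'er mean. Then $\psi$ is real, $|\psi|\leq1$ and $|a_j|\leq1$. The Fej\'er kernel has mass $O(R/(N\tau))=O(\eta)$ at distance at least $\tau$ from the origin. Therefore $|\psi(u)-\sgn(u)|=O(\eta)$ for $\tau\leq|u|\leq R$.

Let $Q_0$ be given by Lemma \ref{normLem}. If $Q_0(y)\leq1$, then Lemma \ref{CWLem} and Markov's inequality give
$$
\pr(|p_y(X)|<\tau)+\pr(|p_y(X)|>R)\leq O(d(3\tau)^{1/d})+4/R^2=O(\eta).
$$
If $Q_0(y)>1$, we use the trivial bound $|f-\psi\circ p|\leq2$. Thus for every $y$,
\begin{equation}\label{fejerEqn}
|T_\delta f(y)-T_\delta(\psi\circ p)(y)|\leq O(\eta)+2Q_0(y).
\end{equation}

Each of the phases $\pi jp/(2R)$ with $|j|\leq N$ has $L^2$ norm at most $N\leq2^r$. Proposition \ref{phaseProp} supplies polynomials $g^{(j)}$ and $Q^{(j)}$ for it. Let $g$ be the real part of $\sum_ja_jg^{(j)}$, and let $Q$ be the sum of $\sum_jQ^{(j)}$ and the right side of \eqref{fejerEqn}. Then $|T_\delta f-g|\leq Q$ everywhere. Both $g$ and $Q$ have degree at most $2\kappa\leq K$, and since $2^r\geq N\geq1/\eta$,
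$$
|Q|_2\leq(2N+1)8^{1-r}+O(\eta)+2\cdot4^{-r}=O(\eta).
$$
By the choice of $\eta$, the polynomials $g_\pm=g\pm Q$ have the required properties.
\end{proof}

\section{Lower Bounds for Detection}

Throughout this Section $\Lambda=\Lambda_K(KS)$, which is at least $1$. Recall from \eqref{LEqn} that $L_S=T_{1/K}L_{KS}$ and that $L_S$ has mean $1$. It follows that
\begin{equation}\label{tailEqn}
|L_S|_2\leq\Lambda,\qquad\Big|\sum_{j>\ell}L_S^{=j}\Big|_2\leq K^{-\ell-1}\Lambda\quad\textrm{ for all }\ell\geq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{networkThm}]
First let $f$ be a degree-$d$ PTF. Let $\delta=1/K$, let $g_\pm$ sandwich $T_\delta f$ as in Theorem \ref{mainThm}, and let $Y=X_1+KS$. Then $\delta Y+\sqrt{1-\delta^2}X$ has the same law as $X+S$. Consequently
\begin{align*}
\E[f(X+S)]=\E[T_\delta f(Y)]&\leq\E[g_+(Y)]=\E[L_{KS}(X)g_+(X)]\\
&\leq\E[L_{KS}(X)T_\delta f(X)]+\Lambda|g_+-T_\delta f|_2\\
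&\leq\E[L_S(X)f(X)]+\epsilon\Lambda.
\end{align*}
In the last step we used that $T_\delta$ is self-adjoint and that $0\leq g_+-T_\delta f\leq g_+-g_-$. The same argument with $g_-$ gives
\begin{equation}\label{onePTFEqn}
\left|\E[f(X+S)]-\E[L_S(X)f(X)]\right|\leq\epsilon\Lambda.
\end{equation}

Next consider one term $\phi(p(x))$ of a network. Constant functions contribute no error, so we may assume that $p$ is not constant. Outside a countable set of $u$, we can write $\phi(u)=a+\int\sgn(u-s)\,d\nu(s)$, where the total mass of the signed measure $\nu$ is at most the total variation of $\phi$. Neither $p(X)$ nor $p(X+S)$ has atoms. We may therefore integrate \eqref{onePTFEqn} over the PTFs $\sgn(p-s)$. Summing over the terms of $h$ proves the first claim.

For the second claim, $L_S-1$ has mean zero and norm at most $\Lambda/K$ by \eqref{tailEqn}. Hence $|\E[(L_S(X)-1)h(X)]|\leq(\Lambda/K)\sqrt{\var(h(X))}$.
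\end{proof}

Theorem \ref{scanThm} does not follow directly, because the number of checks that pass may have a large variance. To deal with this we discard the region where the likelihood ratio is large. That region can be described by one more PTF.

\begin{proof}[Proof of Theorem \ref{scanThm}]
Let $A_i=\{p_i\geq0\}$ and $\alpha=\sum_i\pr(X\in A_i)$. We may assume that $\alpha<1$, so that no $p_i$ is identically zero. Let $\ell=\lceil\log(1/\epsilon)\rceil$. Since $2(d+\ell)\log(1/\epsilon)\leq(2d\log(1/\epsilon))^3$, inequality \eqref{onePTFEqn} holds for all PTFs of degree at most $d+\ell$.

Let $L_0=\sum_{j\leq\ell}L_S^{=j}$, let $p_0=1+K^{-1/2}-L_0$, and let $E=\{p_0\geq0\}$. By \eqref{tailEqn}, we have $|L_S-L_0|_2\leq\epsilon\Lambda$ and $|L_0-1|_2\leq\Lambda/K$. Chebyshev's inequality gives $\pr(X\notin E)\leq\Lambda^2/K$. So by \eqref{onePTFEqn} and the Cauchy--Schwarz inequality,
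$$
\pr(X+S\notin E)\leq|L_S|_2\,\pr(X\notin E)^{1/2}+\epsilon\Lambda\leq\frac{\Lambda^2}{\sqrt K}+\epsilon\Lambda.
$$

The polynomial $p_0$ is not identically zero, as its mean is positive. Thus outside a set of Lebesgue measure zero,
$$
\mathbf 1_{A_i\cap E}=\frac14\left(1+\sgn(p_i)+\sgn(p_0)+\sgn(p_ip_0)\right).
$$
Applying \eqref{onePTFEqn} to each term, and then using that $L_0\leq1+K^{-1/2}$ on $E$, we find that
\begin{align*}
\pr(X+S\in A_i\cap E)&\leq\E[L_S(X)\mathbf 1_{A_i\cap E}(X)]+\epsilon\Lambda\\
&\leq\E[L_0(X)\mathbf 1_{A_i\cap E}(X)]+2\epsilon\Lambda\\
&\leq(1+K^{-1/2})\pr(X\in A_i)+2\epsilon\Lambda.
\end{align*}
Summing over $i$ and adding the probability that $X+S\notin E$ gives
$$
\pr\Big(X+S\in\bigcup_iA_i\Big)\leq\alpha+\frac{1+\Lambda^2}{\sqrt K}+(2W+1)\epsilon\Lambda,
$$
which implies the stated bound.
\end{proof}

We finish with tensor principal component analysis \cite{RM}. Here $X$ lies in $\R^{n^3}$ and $S=\lambda u^{\otimes3}$, where $u$ is uniform on $\{\pm1\}^n$. The conjectured threshold for efficient detection is at $\lambda\approx n^{-3/4}$ (see \cite{KWB}).

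\begin{cor}\label{tensorCor}
There is an absolute constant $c>0$ with the following property. Fix $0<\beta<1/4$, let $\lambda=n^{-3/4-\beta}$, and let $d\leq n^{c\beta}$ and $W\leq2^{n^{c\beta}}$. Then as $n\rightarrow\infty$:
\begin{enumerate}
\item Every network $h$ of degree $d$ and weight at most $W$ satisfies
$$
|\E[h(X+S)]-\E[h(X)]|\leq o(1)\sqrt{\var(h(X))}+2^{-n^{c\beta}}.
$$
\item Any $W$ polynomials $p_i$ of degree at most $d$ satisfy
$$
\pr(p_i(X+S)\geq0\textrm{ for some }i)\leq\sum_i\pr(p_i(X)\geq0)+o(1).
$$
\end{enumerate}
\end{cor}
\begin{proof}
Let $K=\lfloor n^{\beta/2}\rfloor$, $\epsilon=2^{-3n^{c\beta}}$ and $c=1/(15C)$. For large $n$ we have $K\geq(2d\log(1/\epsilon))^{3C}$. We bound $\Lambda$ by the standard calculation of \cite{KWB}. If $u'$ is an independent copy of $u$, then Khintchine's inequality gives $\E[|u\cdot u'|^{3j}]\leq(3jn)^{3j/2}$. By \eqref{normEqn} and the bound $j!\geq(j/e)^j$,
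$$
\Lambda^2\leq1+\sum_{j=1}^K\frac{(K\lambda)^{2j}(3jn)^{3j/2}}{j!}\leq\sum_{j\geq0}\left(15K^{5/2}n^{-2\beta}\right)^j=1+o(1).
$$
The two claims now follow from Theorems \ref{networkThm} and \ref{scanThm}.
\end{proof}

Some bound on $W$ is necessary here. Consider the $2^n$ linear tests $\langle z^{\otimes3},x\rangle\geq\sqrt2\,n^2$, for $z\in\{\pm1\}^n$. Their probabilities under $X$ sum to at most $(2/e)^n$. Under $X+S$, the test with $z=u$ passes with probability $1-o(1)$, since $\beta<1/4$.

\begin{thebibliography}{99}

\bibitem{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001).

\bibitem{DK} I. Diakonikolas and D. M. Kane, \emph{Near-optimal independence for fooling Gaussian PTFs}, arXiv:2612.47788.

\bibitem{DKLP} I. Diakonikolas, D. M. Kane, S. Liu and T. Pittas, \emph{PTF testing lower bounds for non-Gaussian component analysis}, FOCS 2025.

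\bibitem{DKN} I. Diakonikolas, D. M. Kane and J. Nelson, \emph{Bounded independence fools degree-2 threshold functions}, FOCS 2010.

\bibitem{FK} M. A. Forbes and Z. Kelley, \emph{Pseudorandom generators for read-once branching programs, in any order}, FOCS 2018.

\bibitem{HLV} E. Haramaty, C. H. Lee and E. Viola, \emph{Bounded independence plus noise fools products}, SIAM J. Comput. 47 (2018).

\bibitem{Hopkins} S. B. Hopkins, \emph{Statistical inference and the sum of squares method}, Ph.D. thesis, Cornell University, 2018.

\bibitem{HKKLMT} J.-T. Hsieh, D. M. Kane, P. K. Kothari, J. Li, S. Mohanty and S. Tiegel, \emph{Rigorous implications of the low-degree heuristic}, preprint, 2026.

\bibitem{kIndep} D. M. Kane, \emph{$k$-independent Gaussians fool polynomial threshold functions}, CCC 2011.

\bibitem{subpoly} D. M. Kane, \emph{A pseudorandom generator for polynomial threshold functions of Gaussian with subpolynomial seed length}, CCC 2014.

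\bibitem{deg2} D. M. Kane, \emph{A polylogarithmic PRG for degree 2 threshold functions in the Gaussian setting}, CCC 2015.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Random restrictions and PRGs for PTFs in Gaussian space}, CCC 2022.

\bibitem{KR} B. Klartag and O. Regev, \emph{Quantum one-way communication can be exponentially stronger than classical communication}, STOC 2011.

\bibitem{KWB} D. Kunisky, A. S. Wein and A. S. Bandeira, \emph{Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio}, arXiv:1907.11636.

\bibitem{Nelson} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973).

\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, second edition, Springer, 2006.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{OSTK} R. O'Donnell, R. A. Servedio, L.-Y. Tan and D. M. Kane, \emph{Fooling Gaussian PTFs via local hyperconcentration}, arXiv:2103.07809.

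\bibitem{RM} E. Richard and A. Montanari, \emph{A statistical model for tensor PCA}, NIPS 2014.

\bibitem{Smolensky} R. Smolensky, \emph{Algebraic methods in the theory of lower bounds for Boolean circuit complexity}, STOC 1987.

\end{thebibliography}

\end{document}
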